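\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[subsubsection]{Question}

\title{Planes in Schatten-$3$ via the matrix square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hein\"avaara's theorem that every real plane in Schatten-$3$ is linearly isometric to a subspace of $L_3$. For matrices, after a small regularization, the embedding comes from an explicit non-negative density, which is verified by the fundamental theorem of calculus. The general case follows by taking a limit.
\end{abstract}

\maketitle

\section{Introduction}

For $p \geq 1$, the Schatten class $\S_p$ consists of the compact operators $A$ on a separable complex Hilbert space whose singular values $\sigma_i(A)$ are $p$-summable. Its norm is
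\[
    \|A\|_{\S_p} = \Big(\sum_i \sigma_i(A)^p\Big)^{1/p}.
\]
We write $L_p$ for the real Lebesgue space on $(0,1)$. The purpose of this note is to give an elementary proof of the main theorem of \cite{planes}.

\begin{theorem}[Hein\"avaara]\label{main}
Let $A, B \in \S_3$. There are $f, g \in L_3$ such that
\[
    \|\alpha A + \beta B\|_{\S_3} = \|\alpha f + \beta g\|_{L_3}
    \qquad \text{for all } \alpha, \beta \in \R.
\]
\end{theorem}

Thus $\alpha A + \beta B \mapsto \alpha f + \beta g$ is a well-defined linear isometry from the real span of $A$ and $B$ into $L_3$. In particular Hanner's inequality \cite{hanner} passes from $L_3$ to $\S_3$:
\[
    \|A + B\|_{\S_3}^3 + \|A - B\|_{\S_3}^3
    \leq \big(\|A\|_{\S_3} + \|B\|_{\S_3}\big)^3
    + \big|\|A\|_{\S_3} - \|B\|_{\S_3}\big|^3.
\]
Ball, Carlen and Lieb \cite{bcl} had proved the corresponding inequality in $\S_p$ for $p \geq 4$, and conjectured it for all $p \geq 2$.

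The proof in \cite{planes} reduces to Hermitian matrices and shows that $\tr|A + tB|^3$ has non-negative fourth derivative in $t$. This derivative is expanded in divided differences and regrouped into squares according to the signs of the eigenvalues. Rellich's theorem handles the singular points and the decay at infinity, and a criterion of Koldobsky \cite{koldobsky} then gives the embedding.

Hein\"avaara later proved the theorem for every $p > 0$ by means of his tracial joint spectral measure \cite{tjsm}, which he obtained by computing the distributional Fourier transform of a trace function on the plane. This measure has since been constructed in other ways. P\u{a}unescu, R\u{a}dulescu and Thom \cite{prt} treat positive pairs in finite von Neumann algebras, using Herglotz functions and moment identities, and Zhao \cite[Section 11]{zhao} starts from a hyperbolic polynomial.\footnote{Zhao also reports a proof by Chen of the embedding for planes in Haagerup $L_p$-spaces. We know that work only through the account in \cite{zhao}.} These constructions give much more than Theorem \ref{main}. In another direction, Kumar and Meka \cite{km} found an elementary proof of Hanner's inequality in $\S_p$ for $p \geq 3$. It rests on a one-sided comparison with a commutative space, rather than on an isometry.

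Our proof needs no Fourier or complex analysis, no perturbation theory of eigenvalues, and no reduction to Hermitian matrices. It rests on the following identity, which to our knowledge is new.

\begin{theorem}\label{identity}
Let $Q_0, Q_1, Q_2$ be Hermitian $n \times n$ matrices such that
\begin{equation}\label{form}
    Q(t) = Q_0 + Q_1 \cos 2t + Q_2 \sin 2t
\end{equation}
is positive definite for every $t \in \R$. Put $Y = Q^{1/2}$ and $R = Y + Y''$. Then, for every $\theta \in \R$,
\begin{equation}\label{formula}
    \tr Y(\theta)^3
    = \frac{3}{4} \int_0^\pi |\sin(\theta - t)|^3 \, \tr\big(R(t) Y(t) R(t)\big) \, dt.
\end{equation}
\end{theorem}

The density $\tr(RYR)$ is non-negative, because $R$ is Hermitian and $Y$ is positive definite. We will take $Q$ to be a small perturbation of $X^*X$, where $X(t) = A \cos t + B \sin t$.

Both theorems are proved in Section \ref{proofs}. Section \ref{discussion} explains where the computation comes from and why it is particular to $p = 3$.

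\section{Proofs of the main results}\label{proofs}

\subsection{Preliminaries}

We use three standard facts.

\begin{enumerate}
    \item[(a)] The square root is a smooth function on positive definite matrices. This follows from the inverse function theorem, since $H \mapsto YH + HY$ is invertible when $Y$ is positive definite.

    \item[(b)] Let $X \in \S_3$ act on $\ell_2$, and let $X_n$ be its upper left $n \times n$ corner. Then $\|X_n\|_{\S_3} \to \|X\|_{\S_3}$. Indeed, $X_n$, extended by zeros, converges to $X$ in $\S_3$. This is clear in rank one, and it follows in general because taking a corner is a linear contraction and finite rank operators are dense.

    \item[(c)] A sequence of positive measures on $[0,\pi]$ with bounded masses has a subsequence that converges, against every continuous function, to a finite positive measure.
\end{enumerate}

\subsection{Proofs of Theorems \ref{identity} and \ref{main}}

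\begin{proof}[Proof of Theorem \ref{identity}]
The function $Y$ is $\pi$-periodic, and it is smooth by (a). Fix $\theta$. Below, primes denote derivatives in $t$, and an omitted argument is $t$. Put
\[
    c = \cos(\theta - t), \qquad s = \sin(\theta - t), \qquad Z = cY + sY'.
\]
Since $c' = s$ and $s' = -c$, we have
\begin{equation}\label{first}
    Z' = sR, \qquad Z(\theta) = Y(\theta), \qquad Z(\theta - \pi) = -Y(\theta).
\end{equation}

Every function of the form \eqref{form} satisfies
\[
    Q(\theta) = Q + sc\,Q' + \tfrac12 s^2 Q''.
\]
By linearity it suffices to check this for constants, where it is trivial, and for $e^{2it}$, where it reads $e^{2i\theta} = e^{2it}(c + is)^2$. Substituting $Q = Y^2$ and using $c^2 + s^2 = 1$, we get
\begin{equation}\label{second}
\begin{aligned}
    Q(\theta)
    &= (c^2 + s^2) Y^2 + sc\,(YY' + Y'Y) + s^2 (Y')^2 + \tfrac12 s^2 (YY'' + Y''Y) \\
    &= Z^2 + \tfrac12 s^2 (YR + RY).
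\end{aligned}
\end{equation}

By \eqref{first}, \eqref{second} and cyclicity of the trace,
\begin{equation}\label{third}
    \frac{d}{dt} \tr\big(3 Q(\theta) Z - Z^3\big)
    = 3 \tr\big((Q(\theta) - Z^2) Z'\big)
    = 3 s^3 \tr(RYR).
\end{equation}
The function being differentiated equals $2 \tr Y(\theta)^3$ at $t = \theta$, and $-2 \tr Y(\theta)^3$ at $t = \theta - \pi$. Between these points $s \geq 0$, so
\[
    4 \tr Y(\theta)^3 = 3 \int_{\theta - \pi}^{\theta} |s|^3 \tr(RYR) \, dt.
\]
The integrand is $\pi$-periodic, and \eqref{formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the Hilbert space is $\ell_2$, extending the operators by zero if it is finite-dimensional. Put $X(t) = A \cos t + B \sin t$, let $X_n(t)$ be its upper left $n \times n$ corner, and set
\[
    Y_n(t) = \big(X_n(t)^* X_n(t) + n^{-2} I_n\big)^{1/2}.
\]
The matrix under the root is positive definite. It has the form \eqref{form}, since $\cos^2 t$, $\sin^2 t$ and $\sin t \cos t$ do. The $n$ eigenvalues $(\sigma_i(X_n)^2 + n^{-2})^{1/2}$ of $Y_n$ are each within $1/n$ of $\sigma_i(X_n)$, so the $\S_3$-norms of $Y_n$ and $X_n$ differ by at most $n^{-2/3}$. Theorem \ref{identity} and (b) therefore give positive measures $\mu_n$ on $[0,\pi]$ such that, for every $\theta$,
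\[
    \int |\sin(\theta - t)|^3 \, d\mu_n(t) = \tr Y_n(\theta)^3
    \longrightarrow \|X(\theta)\|_{\S_3}^3.
\]
Adding the cases $\theta = 0$ and $\theta = \pi/2$, and using $|\sin t|^3 + |\cos t|^3 \geq 1/2$, we see that the masses of the $\mu_n$ are bounded. Let $\mu$ be a subsequential limit as in (c). Then
\begin{equation}\label{measure}
    \|\alpha A + \beta B\|_{\S_3}^3 = \int |\beta \cos t - \alpha \sin t|^3 \, d\mu(t)
\end{equation}
for $(\alpha, \beta) = (\cos\theta, \sin\theta)$, and hence for all real $\alpha, \beta$ by homogeneity.

Let $m$ be the mass of $\mu$. If $m = 0$, take $f = g = 0$. Otherwise let $\tau : (0,1) \to [0,\pi]$ be the quantile function of $\mu/m$, so that $\tau$ carries Lebesgue measure to $\mu/m$. By \eqref{measure}, the functions $f = -m^{1/3} \sin\tau$ and $g = m^{1/3} \cos\tau$ have the required property.
\end{proof}

\section{Discussion}\label{discussion}

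Representing the norm by a measure on the circle, and reaching general operators by weak compactness, are standard steps that also appear in \cite{planes}. What is different here is the way the measure is found.

\subsection{The model $p = 1$}

The function $Z$ is the usual variation of constants for the operator $Y \mapsto Y + Y''$. Integrating $Z' = sR$ directly gives
\[
    Y(\theta) = \frac12 \int_0^\pi |\sin(\theta - t)| \, R(t) \, dt.
\]
For scalar $Y$ this is the classical formula that recovers the support function of a smooth symmetric plane convex body from its radius of curvature $R$. It is one way to see that every normed plane embeds in $L_1$; see \cite[Section 3.5]{schneider} for the theory of such representations. Formula \eqref{formula} is a cubic version of it.

\subsection{The case $p = 3$}

The function in \eqref{third} is suggested by Young's inequality $3qz - z^3 \leq 2q^{3/2}$ for $q, z \geq 0$, which is an equality at $z = \sqrt{q}$. (The same inequality is used, for another purpose, in \cite{km}.) The matrix $Z(t)$ is a first-order prediction of $Y(\theta)$ made at the point $t$. The error $Q(\theta) - Z^2$ contributes two factors of $s$, and $Z'$ contributes the third. Non-commutativity does no harm, because the only products left are $YR^2$ and $RYR$, which have the same trace.

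\subsection{Other values of $p$}

For $p > 2$, the corresponding scalar function is $pqz^{p-2} - (p-2)z^p$, and its derivative in $z$ is $p(p-2)z^{p-3}(q - z^2)$. The factor $z^{p-3}$ would depend on $\theta$ unless $p = 3$. Our argument therefore does not recover the embedding theorem of \cite{tjsm} for other exponents.

\begin{question}
For odd $p \geq 5$, is there an analogue of \eqref{formula} for $\tr Y(\theta)^p$ whose density is a visibly non-negative expression in $Y$ and its derivatives?
\end{question}

\end{document}
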